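\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\bQ}{\mathtt{Q}}
\newcommand{\bK}{\mathtt{K}}
\newcommand{\bG}{\mathtt{G}}
\newcommand{\bR}{\mathtt{R}}
\newcommand{\vmin}{\mathtt{v}_{\mathtt{min}}}
\newcommand{\vmax}{\mathtt{v}_{\mathtt{max}}}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\one}{\mathbf{1}}

\title{Perron--Frobenius Asymptotics for the Neutron Transport Equation: Rough Domains and Degenerate Cross-Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

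\begin{document}
\maketitle

\begin{abstract}
Horton, Kyprianou and Villemonais proved a Perron--Frobenius asymptotic for the Neutron Transport Equation (NTE) in which the error is exponentially small relative to the ground state, uniformly up to the boundary. They assumed a smooth convex domain and a collision kernel bounded away from zero. We show that the asymptotic holds in every bounded domain with continuous boundary, however sharp its cusps, and that it can fail in a bi-Lipschitz image of a convex domain. In an arbitrary bounded convex domain, we give a necessary and sufficient geometric condition for the uniform lower bound on the kernel to be replaceable by a prescribed function of the distance $\delta$ to the boundary. Strict positivity alone is never enough. Some decay is allowed if and only if the domain is strictly convex. For positively curved boundaries the condition is an integral test, which admits $\exp(-\delta^{-a})$ exactly when $a<1/2$. In all the positive cases we obtain a stronger conclusion, with an error that is small relative to both the left and the right eigenfunction.
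\end{abstract}

\section{Introduction}\label{intro}

The neutron transport equation (NTE) governs the mean behaviour of a population of neutrons which fly in straight lines through a fissile medium, scatter, and cause fission. A neutron has a position $r$ in a non-empty, bounded, connected open set $D\subset\R^3$ and a velocity $v$ in $V=\{v\in\R^3:\vmin\le|v|\le\vmax\}$, where $0<\vmin<\vmax<\infty$. It is lost when it first leaves $D$. In backward form the equation reads
\begin{equation}\label{NTE}
\frac{\partial}{\partial t}\psi_t(r,v)=v\cdot\nabla\psi_t(r,v)-\sigma(r,v)\psi_t(r,v)+\int_Vk(r,v,v')\psi_t(r,v')\,\dd v',
\end{equation}
with $\psi_0=g$, where
\[
\sigma=\sigma_{\mathtt s}+\sigma_{\mathtt f},\qquad
k(r,v,v')=\sigma_{\mathtt s}(r,v)\pi_{\mathtt s}(r,v,v')+\sigma_{\mathtt f}(r,v)\pi_{\mathtt f}(r,v,v').
\]
The {\it cross-sections} are non-negative Borel functions: $\sigma_{\mathtt s}$ and $\sigma_{\mathtt f}$ are the rates of scattering and fission, $\pi_{\mathtt s}$ is the probability density of the velocity after scattering, and $\pi_{\mathtt f}$ is the mean density of the velocities released by fission. We call $k$ the {\it collision kernel}. The following assumptions carry the labels given to them in \cite{HKV}.

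\smallskip
{\bf (H1): The functions $\sigma_{\mathtt s},\sigma_{\mathtt f},\pi_{\mathtt s},\pi_{\mathtt f}$ are bounded.}

\smallskip
{\bf (H2): $k>0$ on $D\times V\times V$.}

\smallskip
{\bf (H2)$^*$: $\inf_{D\times V\times V}k>0$.}
\smallskip

That $\psi_t$ behaves like $\e^{\lambda_*t}\langle\tilde\varphi,g\rangle\varphi$, for a leading eigenvalue $\lambda_*$ with right and left eigenfunctions $\varphi$ and $\tilde\varphi$, is a classical theme in the spectral theory of \eqref{NTE}; see \cite{J,MK97,MK05}. There the error is measured in an $L_p$ norm, which gives no relative control near the boundary, where $\varphi$ vanishes. Horton, Kyprianou and Villemonais \cite{HKV} showed that, for smooth convex $D$ and under (H1) and (H2)$^*$, the error remains uniformly small after division by $\varphi$. Their theorem is the starting point for the stochastic analysis of the NTE in \cite{HHK,HHKW,HK}.

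It is natural to ask whether it needs anything beyond (H1), (H2) and the connectedness of $D$. We show that it does, both from the domain and from the kernel, but that much less is needed than was assumed. There are three contributions. (i) We extend the theorem to a class of domains which contains all those with continuous boundary and all star-shaped ones (Theorem \ref{rough}), and give simple domains in which it fails (Theorem \ref{spiral}). (ii) For every convex domain we determine exactly which lower bounds on $k$, in terms of the distance to the boundary, can replace (H2)$^*$ (Theorem \ref{degenerate} and Corollary \ref{tests}). (iii) In all these positive results the error is also small relative to $\tilde\varphi$.

We first fix the meaning of \eqref{NTE}.

\section{The mild NTE and its collision expansion}\label{mildsec}

Write $E=D\times V$ and, for $x=(r,v)\in E$ and $y\in\R^3$,
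\[
\kappa(x)=\inf\{t>0:r+vt\notin D\},\qquad \delta(y)={\rm dist}(y,\R^3\setminus D).
\]
{\it We choose units of length and time so that ${\rm diam}(D)=1$ and $\vmin=1$.} Thus $\kappa\le1$ and $\delta\le1/2$. Functions are Borel and defined everywhere, $\|\cdot\|_\infty$ is the supremum norm, $\langle f,g\rangle=\int_Efg$, and $|A|$ is the Lebesgue measure of $A$. The letters $c,C$ denote positive finite constants which may change from line to line. Set
\[
\bQ_tg(r,v)=\e^{-\int_0^t\sigma(r+vs,v)\dd s}g(r+vt,v)\one_{\{t<\kappa(r,v)\}},\qquad
\bK g(r,v)=\int_Vk(r,v,v')g(r,v')\,\dd v'.
\]
Under (H1), for bounded $g$, the mild equation
\begin{equation}\label{mild}
\psi_t[g]=\bQ_tg+\int_0^t\bQ_s\bK\psi_{t-s}[g]\,\dd s,\qquad t\ge0,
\end{equation}
has a unique solution which is bounded on bounded time intervals. This is the mild NTE of \cite{HKV}, with the term $-\sigma$ moved into the exponential, and $(\psi_t,t\ge0)$ is the expectation semigroup of the neutron branching process.

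A {\it flight} is a triple $(r,v,s)$ with $(r,v)\in E$ and $0<s<\kappa(r,v)$. A {\it trajectory} is a finite sequence of flights $(r_j,v_j,s_j)$ with $r_{j+1}=r_j+v_js_j$. Its duration is $\sum_js_j$, and successive flights are separated by a {\it collision}. Iterating \eqref{mild} gives
\begin{equation}\label{dyson}
\psi_t[g](r_0,v_0)=\sum_{n\ge0}\int w\prod_{j=1}^nk(r_j,v_{j-1},v_j)\,g(r_{n+1},v_n)\,\dd s_0\cdots\dd s_{n-1}\,\dd v_1\cdots\dd v_n.
\end{equation}
The integral is over trajectories $(r_j,v_j,s_j)_{0\le j\le n}$ of duration $t$, and $w\in[\e^{-\|\sigma\|_\infty t},1]$ is the exponential of minus the integral of $\sigma$ along the trajectory. The $n$-th term is at most $\|g\|_\infty(bt)^n/n!$, where $b=\|k\|_\infty|V|$.

For $\mu\in\R$ put
\[
\bR_\mu g=\int_0^\infty\e^{-\mu s}\bQ_sg\,\dd s,\qquad \bG g(r,v)=\int_0^{\kappa(r,v)}g(r+vs,v)\,\dd s .
\]
For $g\ge0$ we have, with constants depending on $\mu$,
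\begin{equation}\label{laplace}
c\,\bG g\le\bR_\mu g\le C\,\bG g,\qquad
\int_0^\infty\e^{-\mu t}\psi_t[g]\,\dd t=\sum_{n\ge0}(\bR_\mu\bK)^n\bR_\mu g .
\end{equation}
Let $\Vis(r)=\{y:[r,y]\subset D\}$ be the set of points visible from $r$. Polar coordinates give, for $u\ge0$ on $D$,
\begin{equation}\label{polar}
\int_V\int_0^{\kappa(r,v)}u(r+vs)\,\dd s\,\dd v=\frac{\vmax^2-1}{2}\int_{\Vis(r)}\frac{u(y)}{|y-r|^2}\,\dd y .
\end{equation}

Finally we shall use time reversal. Let $\check x=(r,-v)$, and let $\check\psi$ be the semigroup defined by \eqref{mild} from $\check\sigma(r,v)=\sigma(r,-v)$ and $\check k(r,v,v')=k(r,-v',-v)$. Taking adjoints of $\bQ_t$ and $\bK$ in \eqref{dyson} shows that, with $\check f(x)=f(\check x)$,
\begin{equation}\label{dual}
\langle f,\psi_t[g]\rangle=\int_E\check\psi_t[\check f](\check x)\,g(x)\,\dd x .
\end{equation}
Each hypothesis that we place on $\sigma$ and $k$ in this paper is inherited by $\check\sigma$ and $\check k$.

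\section{Perron--Frobenius asymptotics}\label{PFsec}

Call a Borel kernel $q:V\times V\to[0,1]$ {\it primitive} if, for some $m\ge1$, its $m$-th iterate $q^{(m)}$ is bounded away from zero on $V\times V$. Examples are $q\equiv1$, with $m=1$, and $q(v,v')=\one_{\{|v-v'|<\eta\}}$ for any $\eta>0$. The following assumption is weaker than (H2).

\smallskip
{\bf (H2)$^\circ$: For some primitive $q$, we have $k(r,v,v')>0$ whenever $q(v,v')>0$.}
\smallskip

It is enough for the existence of the eigentriple. The next result is classical in substance (cf. \cite{J,MK97,MK05}). We include a proof because we need it pointwise and without regularity of $\partial D$.

\begin{prop}\label{triple}
Suppose that (H1) and (H2)$^\circ$ hold. There are $\lambda_*\in\R$, $\varepsilon>0$ and bounded functions $\varphi,\tilde\varphi:E\to(0,\infty)$ with $\langle\tilde\varphi,\varphi\rangle=1$ such that, for bounded $g$,
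\begin{gather}
\psi_t[\varphi]=\e^{\lambda_*t}\varphi,\qquad\langle\tilde\varphi,\psi_t[g]\rangle=\e^{\lambda_*t}\langle\tilde\varphi,g\rangle,\qquad t\ge0,\label{eigen}\\
\big\|\e^{-\lambda_*t}\psi_t[g]-\langle\tilde\varphi,g\rangle\varphi\big\|_\infty\le C\e^{-\varepsilon t}\|g\|_{L_1(E)},\qquad t\ge6.\label{unweighted}
\end{gather}
The corresponding right eigenfunction of $\check\psi$ is $x\mapsto\tilde\varphi(\check x)$. If, for every compact $F\subset D$, there is $c_F>0$ with $k\ge c_Fq$ on $F\times V\times V$, then $\varphi$ and $\tilde\varphi$ are bounded away from zero on every such $F\times V$.
\end{prop}

Our subject is the relative error. We say that (PF) holds if, for some $\varepsilon>0$,
\begin{equation}\tag{PF}
\sup_{0\le g\le1}\big\|\e^{-\lambda_*t}\varphi^{-1}\psi_t[g]-\langle\tilde\varphi,g\rangle\big\|_\infty=O(\e^{-\varepsilon t})\quad\text{as }t\to\infty .
\end{equation}
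By \eqref{unweighted}, no other non-trivial eigentriple can satisfy (PF), normalisation aside. Theorem 3.1 of \cite{HKV} asserts the existence and positivity properties of the eigentriple, together with (PF), for smooth convex $D$ under (H1) and (H2)$^*$. We say that (PF$^*$) holds if there are $C,\varepsilon,t_0>0$ such that, for all $t\ge t_0$, all $x\in E$ and all bounded $g\ge0$,
\begin{equation}\tag{PF$^*$}
\big|\e^{-\lambda_*t}\psi_t[g](x)-\langle\tilde\varphi,g\rangle\varphi(x)\big|\le C\e^{-\varepsilon t}\langle\tilde\varphi,g\rangle\varphi(x).
\end{equation}
This implies (PF). It says that $\psi_t$ has a density of the form $\e^{\lambda_*t}\varphi(x)\tilde\varphi(x')(1+O(\e^{-\varepsilon t}))$, uniformly in $x$ and $x'$, which is a large-time form of intrinsic ultracontractivity \cite{DS}.

The proof in \cite{HKV} verifies the criterion of Champagnat and Villemonais \cite{CV}, who had treated a planar model with a single speed and isotropic scattering. For that planar model in a $C^2$ domain, Tough \cite[Section 9.1]{T} used time reversal to study $L_\infty$ convergence of the density with respect to the quasi-stationary distribution. This is the closest precedent for (PF$^*$) that we know. Lyapunov criteria such as \cite{BCGM} need only local lower bounds, but they measure the error against an auxiliary weight rather than against $\varphi$. Convexity and a uniform lower bound on the kernel are still assumed in the recent work \cite{CDHK} on fission generations.

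\section{Rough domains}\label{roughsec}

We replace convexity by the requirement that a fixed proportion of what can be seen from any point lies well inside the domain.

\smallskip
{\bf (D): There are a compact set $F\subset D$ and $c>0$ such that}
\[
|\Vis(r)\cap F|\ge c\,|\Vis(r)|,\qquad r\in D.
\]

\begin{theorem}\label{rough}
Under (H1), (H2)$^*$ and (D), the asymptotic (PF$^*$) holds. Assumption (D) is satisfied in each of the following cases:
\begin{itemize}
\item[(i)] near each boundary point, in suitable Cartesian coordinates, $D$ is the region above the graph of a continuous function;
\item[(ii)] $D$ is star-shaped about one of its points;
\item[(iii)] $D$ satisfies a uniform interior cone condition.
\end{itemize}
\end{theorem}

The argument of \cite{HKV} uses convexity only through a cone-type condition, called (B1)--(B2) there, which its authors note also holds for smooth connected boundaries. That condition forces $\inf_r|\Vis(r)|>0$, so that a single collision sends a neutron into the bulk with probability bounded below. In cases (i) and (ii), $|\Vis(r)|$ may tend to zero arbitrarily fast.

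Some restriction on $D$ is unavoidable. Consider the planar domains
\[
\Omega_1=\{\rho\,\e^{{\rm i}(\theta-\log\rho)}:0<\rho<1,\ 0<\theta<\pi\},\quad
\Omega_2=\{(y_1,y_2):0<y_1<1,\ y_1^2<y_2<2y_1^2\}.
\]

\begin{theorem}\label{spiral}
Let $D$ be $\Omega_1\times(0,1)$ or $\Omega_2\times(0,1)$, up to scale. Then (PF) fails for every choice of cross-sections satisfying (H1) and (H2)$^*$.
\end{theorem}

The map $z\mapsto z\e^{-{\rm i}\log|z|}$ is bi-Lipschitz on the plane and sends a half-disc to $\Omega_1$. Hence $\Omega_1\times(0,1)$ is a bi-Lipschitz image of a convex domain.

\section{Degenerate cross-sections}\label{degsec}

In this section $D$ is convex, with no smoothness assumed. A {\it profile} is a non-decreasing function $\omega:(0,1]\to(0,1/2]$. For $M\ge1$ write $\omega_M(s)=\omega(s/M)^M$, which decreases in $M$.

\smallskip
{\bf (H2)$_\omega$: For some $M\ge1$, we have $k(r,v,v')\ge\omega_M(\delta(r))$ on $D\times V\times V$.}
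\smallskip

The parameter $M$ absorbs constants. In particular $k\ge c\,\omega(\delta)$ implies (H2)$_\omega$, and (H2)$_\omega$ is (H2)$^*$ when $\omega(0+)>0$.

A {\it polygon} is a sequence $r_0,\dots,r_n$ in $D$ in which consecutive points are distinct. To its $j$-th side we attach the numbers
\begin{equation}\label{sides}
\ell_j=|r_j-r_{j-1}|,\qquad a_j=\ell_j\wedge\delta(r_j),\qquad d_j=\sup_{s\ge0}\delta\big(r_{j-1}+s(r_j-r_{j-1})\big).
\end{equation}
Note that $a_j\le d_j\le1/2$. The polygon is {\it $M$-trapping} if
\begin{equation}\label{trap}
\omega_M(d_i)\le\prod_{j=i+1}^na_j,\qquad 1\le i\le n,
\end{equation}
the empty product being $1$. Up to powers, the right-hand side is the chance of being steered along the rest of the polygon, and the left-hand side is the guaranteed rate of escape into the bulk from side $i$. Let $\mathcal L_M$ be the supremum of the length $\ell_1+\dots+\ell_n$ over all $M$-trapping polygons. It depends only on $D$, $\omega$ and $M$.

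\begin{theorem}\label{degenerate}
Let $D$ be convex and let $\omega$ be a profile. The following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal L_M<\infty$ for every $M\ge1$;
\item[(ii)] (PF) holds for all cross-sections satisfying (H1) and (H2)$_\omega$;
\item[(iii)] (PF$^*$) holds for all cross-sections satisfying (H1) and (H2)$_\omega$.
\end{itemize}
If these hold and $\omega(s)\le s$ for all $s$, then (PF$^*$) also holds under (H1) and the weaker bound $k(r,v,v')\ge\omega_M(\delta(r))q(v,v')$, for any $M\geq1$ and any primitive $q$.
\end{theorem}

Call $\omega$ {\it admissible} for $D$ when (i)--(iii) hold. The criterion has the following explicit consequences.

\begin{corollary}\label{tests}
Let $D$ be convex.
\begin{itemize}
\item[(i)] Some profile is not admissible. In particular, (H1) and (H2) do not imply (PF) in any convex domain.
\item[(ii)] There is an admissible profile with $\omega(0+)=0$ if and only if $\partial D$ contains no line segment.
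\item[(iii)] If $\partial D$ is $C^2$ with positive principal curvatures, then $\omega$ is admissible if and only if
\begin{equation}\label{integral}
\int_0^{1/2}\frac{\log(1/\omega(s))}{\sqrt s\,\log(1/s)}\,\dd s<\infty .
\end{equation}
In that case (PF$^*$) holds under (H1) whenever $k(r,v,v')\ge c\,\omega(\delta(r))q(v,v')$ with $q$ primitive.
\end{itemize}
\end{corollary}

Thus in a box or a cylinder, (H2)$^*$ cannot be replaced by any lower bound $\omega(\delta)$ which vanishes at the boundary, however slowly. In a ball it can be replaced by $k\ge c\exp(-\delta^{-a})$ for $a<1/2$, while the profile $\exp(-s^{-1/2})$ is not admissible. Moreover, in a ball the lower bound is only needed for $|v-v'|<\eta$, so scattering may be arbitrarily forward-peaked.

Let us be clear about what is not proved here. We do not claim that (D) is necessary. Theorem \ref{degenerate} classifies lower bounds rather than individual kernels; see Remark \ref{isotropic}. We do not treat void regions or $\vmin=0$.

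The remaining sections contain the proofs. Both positive results rest on one estimate, Lemma \ref{escape}, which we establish after Proposition \ref{triple}.

\section{Proof of Proposition \ref{triple}}

We use the following standard result; see \cite[Sections C-III.3 and C-IV.2]{N}.

\begin{theorem}\label{classical}
Let $(T_t,t\ge0)$ be a positive, irreducible, strongly continuous semigroup on $L_2(E)$, with $T_t$ compact for some $t>0$. Then there are $\lambda_*\in\R$, $C,\varepsilon>0$ and a.e. strictly positive $\varphi,\tilde\varphi\in L_2(E)$ such that $\langle\tilde\varphi,\varphi\rangle=1$, $T_t\varphi=\e^{\lambda_*t}\varphi$, $T_t^*\tilde\varphi=\e^{\lambda_*t}\tilde\varphi$ and
\[
\|\e^{-\lambda_*t}T_tg-\langle\tilde\varphi,g\rangle\varphi\|_{L_2}\le C\e^{-\varepsilon t}\|g\|_{L_2},\qquad t\geq0,\ g\in L_2(E).
\]
\end{theorem}

Since $(\bQ_t)$ is a strongly continuous contraction semigroup on $L_2(E)$ and $\bK$ is bounded, $(\psi_t)$ is a positive, strongly continuous semigroup there.

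\medskip
{\it Step 1 (smoothing).} We claim that, for $t\ge3$,
\begin{equation}\label{smooth}
\|\psi_t[g]\|_\infty\le C_t\|g\|_{L_1}.
\end{equation}
We may take $g\ge0$, extended by zero outside $E$. In \eqref{dyson} we have $s_0,s_n<1$, so $n\ge2$ and $s_j\ge1/n$ for some $1\le j\le n-1$. With all other variables fixed, $r_{n+1}$ equals $s_jv_j+s_nv_n$ plus a constant. Hence $\iint g(r_{n+1},v_n)\,\dd v_j\dd v_n\le n^3\|g\|_{L_1}$. Summing over $j$ and $n$ gives \eqref{smooth} with $C_t=\sum_{n\geq 2}n^4\|k\|_\infty^n|V|^{n-2}t^n/n!$. It follows that $\psi_3$ has a bounded integral kernel. As $|E|<\infty$, it is compact on $L_2(E)$.

\medskip
{\it Step 2 (irreducibility).} Let $A\subset E$ satisfy $\langle\one_{E\setminus A},\psi_t[\one_A]\rangle=0$ for all $t$. We must show that $A$ or its complement is null. Each term of \eqref{dyson} contributes zero to this pairing. Dividing the term $n=1$ by $t$ and letting $t\downarrow0$ gives $\bK\one_A=0$ a.e. outside $A$. The same is then true of $\bK^m\one_A$. By (H2)$^\circ$, however, $\bK^m\one_A(r,v)>0$ for all $v$ as soon as the section of $A$ at $r$ has positive measure. Hence $A=A_0\times V$ up to a null set. The term $n=0$, integrated in $t$, and \eqref{polar} now give $|\Vis(r)\cap A_0|=0$ for a.e. $r\in D\setminus A_0$. So $A_0$ is null or co-null in each ball contained in $D$, and therefore in the connected set $D$.

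\medskip
{\it Step 3 (the asymptotic).} Apply Theorem \ref{classical}. By \eqref{smooth}, $\e^{-3\lambda_*}\psi_3[\varphi]$ is a bounded version of $\varphi$ which does not depend on the version we start from. With this choice $\psi_t[\varphi]=\e^{\lambda_*t}\varphi$ everywhere. By \eqref{dual}, $x\mapsto\tilde\varphi(\check x)$ is the right eigenfunction of $\check\psi$, and we choose its version in the same way. This gives \eqref{eigen}. Put $\Delta_tg=\e^{-\lambda_*t}\psi_t[g]-\langle\tilde\varphi,g\rangle\varphi$. Then
\begin{equation}\label{sandwich}
\Delta_{t+2s}g=\e^{-2\lambda_*s}\psi_s\big[\Delta_t\psi_s[g]\big],\qquad s,t\ge0 .
\end{equation}
Taking $s=3$ and using \eqref{smooth} twice, we get
\[
\|\Delta_{t+6}g\|_\infty\le C\|\Delta_t\psi_3[g]\|_{L_2}\le C\e^{-\varepsilon t}\|g\|_{L_1},
\]
which is \eqref{unweighted}.

\medskip
{\it Step 4 (positivity).} Suppose first that $k\ge c_Fq$ over compact sets. Let $B=B(o,\rho)$ be an open ball with $\overline{B(o,2\rho)}\subset D$, and put $t=\rho/(2\vmax)$. For $r\in B$, the set
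\[
W(r)=\{v\in V:v\cdot(o-r)\ge\tfrac12|v||o-r|\}
\]
has measure at least $|V|/4$. For $v\in W(r)$, with $\xi=|r-o|<\rho$ and $\zeta=t|v|\in[t,\rho/2]$,
\[
|r+tv-o|^2\le\xi^2-\xi\zeta+\zeta^2\le\rho^2-\rho t/2\le(\rho-t/4)^2 .
\]
Consider a trajectory of duration $t$ from $r$ with exactly $m$ collisions, all before time $t/(10\vmax)$, and with $v_m\in W(r)$. It stays in $B(o,2\rho)$ and ends within $t/5$ of $r+tv_m$, hence in $B$. Since $q^{(m)}\ge c$, this gives $\psi_t[\one_{B\times V}]\ge c\one_{B\times V}$. Fix $n$ with $nt\ge3$. By \eqref{smooth}, on $B\times V$ and for any $\eta>0$,
\[
\e^{\lambda_*nt}\varphi=\psi_{nt}[\varphi]\ge\eta\big(\psi_{nt}[1]-C|\{\varphi<\eta\}|\big),\qquad\psi_{nt}[1]\ge c^n .
\]
As $|\{\varphi<\eta\}|\to0$ when $\eta\downarrow0$, we get $\inf_{B\times V}\varphi>0$. Any compact subset of $D$ is covered by finitely many such balls.

Under (H2)$^\circ$ alone, the integrand in \eqref{dyson} is positive wherever it is positive for the kernel $q$. So $\psi_{nt}[1]>0$ on $B\times V$, and the same inequality gives $\varphi>0$. The statements for $\tilde\varphi$ follow by time reversal. \hfill$\square$

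\section{Survival and escape}\label{escapesec}

{\it In this section (H1) and (H2)$^\circ$ are in force.} The first lemma reduces the problem to a comparison of $\psi_s[1]$ with the ground state. This reduction is familiar from the theory of intrinsic ultracontractivity; see \cite{DS,KS}.

\begin{lemma}\label{reduce}
If $\psi_s[1](x)\le C\varphi(x)$ and $\check\psi_{s'}[1](\check x)\le C\tilde\varphi(x)$ on $E$ for some $s,s'>0$, then (PF$^*$) holds.
\end{lemma}

\begin{proof}
By the semigroup property each bound persists at later times, with another constant, so we may take $s=s'$. For $g\ge0$, \eqref{dual} gives $\|\psi_s[g]\|_{L_1}\le C\langle\tilde\varphi,g\rangle$. By \eqref{sandwich} and \eqref{unweighted}, for $t\ge6$,
\[
|\Delta_{t+2s}g|\le C\psi_s[1]\,\|\Delta_t\psi_s[g]\|_\infty\le C\e^{-\varepsilon t}\langle\tilde\varphi,g\rangle\varphi .\qedhere
\]
\end{proof}

In our settings a neutron need not have a uniformly positive chance of reaching the bulk at any given collision. Instead we allow the moment of escape to depend on the whole trajectory. In the next lemma $f$ is a lower bound for the rate of escape from a flight, and $h$ measures how unlikely a flight is. Condition (c) says that every long trajectory contains a flight from which escaping is no less likely than continuing.

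\begin{lemma}\label{escape}
Let $f\ge0$ be a function on $E$ and $h\ge1$ a function on flights. Suppose that:
\begin{itemize}
\item[(a)] $\bK[\kappa f]\le C(\bK\bG)^p\varphi$ for some integer $p\ge1$;
\item[(b)] $\displaystyle\sup_{r\in D}\int_V\int_0^{\kappa(r,v)}h(r,v,s)^2\,\dd s\,\dd v<\infty$;
\item[(c)] there is $T>0$ such that every trajectory $(r_j,v_j,s_j)_{1\le j\le n}$ of duration at least $T$ has an index $i$ with
\[
f(r_i,v_i)\prod_{j=i+1}^nh(r_j,v_j,s_j)\ge1 .
\]
\end{itemize}
Then $\psi_{T+2}[1]\le C\varphi$.
\end{lemma}

\begin{proof}
By (b) and the Cauchy--Schwarz inequality we can fix $\mu>\lambda_*\vee0$ so large that
\begin{equation}\label{half}
\|k\|_\infty\int_V\int_0^{\kappa(r,v)}\e^{-\mu s}h(r,v,s)\,\dd s\,\dd v\le\frac12,\qquad r\in D.
\end{equation}
Let $t=T+2$, and number the flights of a trajectory in \eqref{dyson} as $0,\dots,n+1$. The first and the last each take less than one unit of time. So $n\ge1$, and flights $1,\dots,n$ have duration at least $T$. By (c),
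\[
1\le\e^{\mu t}\e^{-\mu(s_0+\dots+s_n)}\sum_{i=1}^nf(r_i,v_i)\prod_{j=i+1}^nh(r_j,v_j,s_j).
\]
Insert this in the expansion of $\psi_t[1]$. In the term indexed by $(n,i)$, drop the constraint on the total duration, the requirement that the last flight stays in $D$, and the part of $w$ coming from flights $i,\dots,n+1$.

Now integrate from the end. The variable $v_{n+1}$ contributes at most $b$. Each pair $(v_j,s_j)$, for $j=n,\dots,i+1$, contributes at most $1/2$ by \eqref{half}. The variable $s_i$ contributes at most $\kappa(r_i,v_i)$. What remains is $(\bR_\mu\bK)^i[\kappa f]$. Summing over $n\ge i$ and then over $i$ gives
\[
\psi_t[1]\le2b\,\e^{\mu t}\sum_{i\ge1}(\bR_\mu\bK)^i[\kappa f].
\]
By (a) and \eqref{laplace}, $\bK[\kappa f]\le C(\bK\bR_\mu)^p\varphi$. Using \eqref{laplace} again,
\[
\psi_t[1]\le C\sum_{i\ge1}(\bR_\mu\bK)^{i-1+p}\bR_\mu\varphi\le C\int_0^\infty\e^{-\mu s}\psi_s[\varphi]\,\dd s=\frac{C\varphi}{\mu-\lambda_*}.\qedhere
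\]
\end{proof}

We record two further properties of $\varphi$:
\begin{equation}\label{phifacts}
\varphi=\bR_{\lambda_*}\bK\varphi,\qquad\varphi\ge c\,\bG\varphi .
\end{equation}
The first is \eqref{mild} with $g=\varphi$ and $t=1$, since $\bQ_t=0$ for $t\ge1$. The second follows by keeping only the term $n=0$ in \eqref{laplace}, with $g=\varphi$ and $\mu>\lambda_*$.

\section{Proof of Theorem \ref{rough}}

{\it Step 1 (the asymptotic).} We apply Lemma \ref{escape} with $f=4\kappa^2$ and $h(r,v,s)=s^{-1/4}$. Condition (b) is clear. Taking $u(y)=|y-r|^2$ in \eqref{polar} gives $\int_V\kappa(r,v)^3\dd v\le C|\Vis(r)|$. Using (D), then \eqref{polar} and (H2)$^*$, and finally Proposition \ref{triple}, we obtain
\[
\bK[\kappa f](r,v)\le C|\Vis(r)\cap F|\le C\,\bK\bG\one_{F\times V}(r,v)\le C\,\bK\bG\varphi(r,v).
\]
This is (a).

Suppose that a trajectory has no index as in (c). Since $s_i<\kappa(r_i,v_i)$,
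\[
4s_i^2<\prod_{j=i+1}^ns_j^{1/4},\qquad1\le i\le n .
\]
The right-hand side is at most $1$, so every $s_i$ is less than $1/2$. Substituting this back gives $s_i<2^{-1-(n-i)/8}$. The duration is therefore less than $\frac12(1-2^{-1/8})^{-1}<7$, and (c) holds with $T=7$. Hence $\psi_9[1]\le C\varphi$. The same argument applies to $\check\psi$, and Lemma \ref{reduce} gives (PF$^*$).

\medskip
{\it Step 2 (verification of (D)).} In case (iii), every $\Vis(r)$ contains a ball of some fixed radius $2\eta$. The concentric ball of radius $\eta$ lies in $F=\{\delta\ge\eta\}$, and (D) follows.

Cases (i) and (ii) share the following variant of the segment condition from the theory of Sobolev spaces \cite{AF}. For every $z\in\overline D$ there are an open ball $U$ centred at $z$ and a map $Ay=\theta y+\beta$, with $\theta\in(0,1]$ and $\beta\in\R^3$, such that
\begin{equation}\label{segment}
\overline{A(U)}\subset D\quad\text{and}\quad[y,Ay]\subset D\ \text{ for all }y\in D\cap U .
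\end{equation}
In case (i), take $A$ to be the identity if $z\in D$ and a small upward translation if $z\in\partial D$, and then take $U$ small. In case (ii), take $A$ to be a homothety of small ratio about the point with respect to which $D$ is star-shaped.

Cover $\overline D$ by finitely many such balls, let $F$ be the union of the sets $\overline{A(U)}$, and let $\theta_0$ be the least of the ratios. Choose $\eta\in(0,1)$ so that each ball $B(r,\eta)$, $r\in D$, lies in one of the balls $U$. Fix $r$, the corresponding $U$ and $A$, and $y\in\Vis(r)\cap B(r,\eta)$. For $s\in[0,1]$, the point
\[
y'=\frac{(1-s)r+s\theta y}{1-s+s\theta}
\]
belongs to $[r,y]\subset D\cap U$, and $(1-s)r+sAy=(1-s)y'+sAy'$. By \eqref{segment} this last point is in $D$. Thus $Ay\in\Vis(r)\cap F$. Since $\Vis(r)$ is star-shaped about $r$ and lies in $B(r,1)$,
\[
|\Vis(r)\cap F|\ge\theta_0^3\,|\Vis(r)\cap B(r,\eta)|\ge\theta_0^3\eta^3|\Vis(r)|,
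\]
which is (D). \hfill$\square$

\section{Proof of Theorem \ref{spiral}}

In this section we drop the normalisation ${\rm diam}(D)=1$, which only affects constants. Let $\Omega$ be $\Omega_1$ or $\Omega_2$. We first exhibit a continuous function $\Theta$ on $\Omega$ and points $z_N\in\Omega$ such that $\{\Theta<4\}\ne\emptyset$, $\Theta$ varies by less than $4$ along any segment in $\Omega$, and
\[
\Theta(z_N)\ge N,\qquad{\rm dist}(z_N,\partial\Omega)\ge\e^{-3N}\qquad\text{for large }N.
\]

On $\Omega_1$ take $\Theta=\theta-\log\rho$. This is a continuous branch of the argument, so it varies by less than $\pi$ along a segment. Let $z_N$ correspond to $\rho=\e^{-N}$ and $\theta=\pi/2$. Its distance to $\partial\Omega_1$ is at least $c\e^{-N}$ by the bi-Lipschitz property.

On $\Omega_2$ take $\Theta=-\log y_1$ and $z_N=(\e^{-N},\frac32\e^{-2N})$, whose distance to $\partial\Omega_2$ is at least $c\e^{-2N}$. Consider a segment in $\Omega_2$ whose ends have abscissae $\xi<\zeta$. It lies above the corresponding chord of the lower parabola and below the upper parabola. At the abscissa $\sqrt{\xi\zeta}$ this gives $(\xi+\zeta)\sqrt{\xi\zeta}-\xi\zeta<2\xi\zeta$, whence $\zeta/\xi<9<\e^4$.

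Fix $t>0$. Let $g$ be the indicator of $\{\Theta<4\}\times(0,1)\times V$, and let $x_N$ have position $(z_N,1/4)$ and a velocity pointing vertically upwards. A trajectory from $x_N$ needs at least $N/4-2$ collisions to reach $\{g=1\}$. Hence
\begin{equation}\label{far}
\psi_t[g](x_N)\le\sum_{n\ge N/4-2}\frac{(bt)^n}{n!},
\end{equation}
which tends to zero faster than any exponential in $N$.

On the other hand, the open balls $B^-$ and $B^+$ of radius $\e^{-3N}$ about $(z_N,1/4)$ and $(z_N,3/4)$ have their convex hull in $D$. Fix $\mu>b$ and an integer $n>4\vmax t$. In $(\bR_\mu\bK)^n\bR_\mu1(x_N)$, keep only the trajectories whose flights end alternately in $B^+$ and $B^-$. Their duration exceeds $t$. The first flight contributes at least $c\e^{-3N}$, and each later one at least $c\e^{-9N}$, by (H2)$^*$ and \eqref{polar}. As $\psi_s[1]\le\e^{b(s-t)}\psi_t[1]$ for $s\ge t$, we get
\[
(c\,\e^{-9N})^{n+1}\le\int_t^\infty\e^{-\mu s}\psi_s[1](x_N)\,\dd s\le C\psi_t[1](x_N).
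\]
With \eqref{far}, this shows that $\inf_E\psi_t[g]/\psi_t[1]=0$ for every $t$. Under (PF) the ratio would converge uniformly to $\langle\tilde\varphi,g\rangle/\langle\tilde\varphi,1\rangle>0$. \hfill$\square$

\section{Proof of Theorem \ref{degenerate}}

Since $D$ is convex, $\Vis(r)=D$ and $\delta$ is concave on $\overline D$. Write $d(r,v)=\sup_{s\ge0}\delta(r+vs)$, and fix a closed ball $F=\overline{B(o,2\rho)}\subset D$. Note that $\rho\le1/4$. It is clear that (iii) implies (ii).

\begin{proof}[Proof that (i) implies (iii) and the final assertion]
Assume that $k\ge\omega_M(\delta)q$ with $q^{(m)}\ge c$, where either $q\equiv1$ and $m=1$, or $\omega(s)\le s$ for all $s$. We verify the conditions of Lemma \ref{escape}.

\smallskip
{\it Condition (a).} Fix $(r,v)\in E$. Let $W$ be the set of velocities whose ray from $r$ meets $B(o,\rho/2)$, so that $|W|\ge c$. In $(\bK\bG)^m\varphi(r,v)$, restrict each of the first $m-1$ flights to last at most $\rho\delta(r)/(m\vmax)$, and restrict the last velocity to $W$. All $m$ collisions then occur within $\rho\delta(r)\le(\delta(r)\wedge\rho)/2$ of $r$. The ray of the last flight therefore meets $B(o,\rho)$, and by convexity it spends time at least $\rho/\vmax$ in $F$ before leaving $D$. Since $\inf_{F\times V}\varphi>0$,
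\begin{equation}\label{direct}
(\bK\bG)^m\varphi(r,v)\ge c\,\delta(r)^{m-1}\omega_M(\delta(r)/2)^m\ge c\,\omega_{M'}(\delta(r)),\qquad M'=2mM .
\end{equation}
By concavity, $\delta(r+vs)\ge d(r,v)/2$ for $s$ in at least half of the interval $[0,\kappa(r,v)]$. Applying $\bG$ to \eqref{direct} gives
\[
\bG(\bK\bG)^m\varphi\ge c\,\kappa f,\qquad\text{where } f(x)=\omega_{2M'}(d(x)).
\]
Thus (a) holds with $p=m+1$.

\smallskip
{\it Condition (b).} Take $h(r,v,s)=\big(|v|s\wedge\delta(r+vs)\big)^{-1/8}$, so that $h^2\le s^{-1/4}+\delta(r+vs)^{-1/4}$. The first term has a bounded integral. By \eqref{polar} and H\"older's inequality, the integral of the second is at most
\[
C\Big(\int_D|y-r|^{-14/5}\dd y\Big)^{5/7}\Big(\int_D\delta(y)^{-7/8}\dd y\Big)^{2/7}.
\]
This is bounded in $r$, because $|\{y\in D:\delta(y)<s\}|\le Cs$ for a bounded convex set.

\smallskip
{\it Condition (c).} A trajectory defines a polygon, whose $j$-th side has $d_j=d(r_j,v_j)$ and $a_j=h(r_j,v_j,s_j)^{-8}$. If the trajectory has no index as in (c), then for every $i$
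\[
\omega_{16M'}(d_i)\le\omega_{2M'}(d_i)^8<\prod_{j>i}a_j .
\]
So the polygon is $16M'$-trapping. Speeds are at least $1$, so the duration is at most $\mathcal L_{16M'}$, and (c) holds with $T=\mathcal L_{16M'}+1$.

The same argument applies to $\check\psi$, and Lemmas \ref{escape} and \ref{reduce} give (PF$^*$).
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
Suppose that $\mathcal L_M=\infty$. We build a kernel which guides neutrons along longer and longer trapping polygons. The speed of a neutron will record which side of which polygon it is following. This prevents short cuts where the polygons come close to themselves or to each other.

\smallskip
{\it Step 1 (the polygons).} For each integer $\nu\ge3$ there is an $M$-trapping polygon with
\begin{equation}\label{shallow}
\nu\le\sum_{j=1}^n\ell_j\le\nu+1,\qquad a_j\le d_j\le4^{-\nu}\quad(1\le j\le n).
\end{equation}
Indeed, choose $N$ with $2^{-N}<\omega_M(4^{-\nu})$ and an $M$-trapping polygon of length greater than $\nu+1+N$. Keep its shortest initial part of length at least $\nu$, which is again $M$-trapping. At least $N$ sides have been discarded. So \eqref{trap} for the original polygon gives $\omega_M(d_i)\le2^{-N}$ for every retained side, and \eqref{shallow} follows.

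We suppress the dependence on $\nu$ of $n,r_j,a_j$ and of the sets defined below. By \eqref{shallow}, $\sum_{j\le n}a_j^2\le(\nu+1)4^{-\nu}$, and the sum of these bounds over $\nu\ge3$ is less than $1$. We can therefore choose intervals $S_j\subset[1,\vmax]$ of length $(\vmax-1)a_j^2$, pairwise disjoint over all pairs $(\nu,j)$. Put $a_{n+1}=1$ and, for $1\le j\le n$,
\begin{gather*}
B_{j-1}=B(r_{j-1},a_j^2),\qquad B_j'=B(r_j,a_j^2a_{j+1}^2)\subset D,\\
\Gamma_j=\{(r,v)\in E:\ r\in B_{j-1},\ |v|\in S_j,\ r+vs\in B_j'\text{ for some }s>0\}.
\end{gather*}
These sets have the following properties, with constants independent of $\nu$ and $j$:
\begin{itemize}
\item[(G1)] if $r\in B_{j-1}\cap D$, then $|\{v:(r,v)\in\Gamma_j\}|\ge c\,a_j^6a_{j+1}^4$;
\item[(G2)] if $x\in\Gamma_j$, then $\kappa(x)\ge c\,a_j$ and $d(x)\le6d_j$;
\item[(G3)] if $x=(r,v)\in\Gamma_j$ and $j<n$, then $|\{0<s<\kappa(x):r+vs\in B_j\}|\ge c\,a_{j+1}^2\kappa(x)$.
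\end{itemize}
For (G1), note that $B_j'$ subtends a solid angle of at least $\pi(a_j^2a_{j+1}^2)^2$ at $r$.

For (G2), let $y\in B_j'$ lie on the ray of $x=(r,v)$. Then $|y-r|\ge\ell_j-2a_j^2\ge\ell_j/2$, and $[r,y]\subset D$ gives the first bound. If $s\ge0$ and $r+s(y-r)\in D$, then $s\le2/\ell_j$. The distance from this point to $r_{j-1}+s(r_j-r_{j-1})$ is at most $(1+2s)a_j^2\le5a_j^2/\ell_j\le5d_j$. The second bound follows because $\delta$ is $1$-Lipschitz on $\R^3$.

For (G3), the ray is in $B_j'\subset B(r_j,a_{j+1}^2/2)$ at some time $s_*\in(0,\kappa(x))$. It is then in $B_j$ at all times within $a_{j+1}^2/(2\vmax)$ of $s_*$. The measure in question is therefore at least $\kappa(x)\wedge(a_{j+1}^2/(2\vmax))$, and $\kappa\le1$.

\smallskip
{\it Step 2 (the cross-sections).} Let $k=k_0+k_1$, where $k_0(r,v,v')=\omega_{15M}(\delta(r))$ and
\[
k_1(r,v,v')=\begin{cases}
\one_{\Gamma_{j+1}}(r,v')&\text{if }|v|\in S_j\text{ for some }\nu\text{ and some }j<n,\\
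1&\text{if }|v|\in S_n\text{ for some }\nu,\\
0&\text{otherwise.}\end{cases}
\]
Take $\sigma_{\mathtt f}=1$, $\pi_{\mathtt f}=k$, $\sigma_{\mathtt s}=0$ and $\pi_{\mathtt s}=1/|V|$. Then (H1) and (H2)$_\omega$ hold, and all of Proposition \ref{triple} applies. Write $\bK=\bK_0+\bK_1$ accordingly, and $\bR=\bR_{\lambda_*}$. From now on constants may depend on $k$, but not on $\nu$, $j$ or $x$.

\smallskip
{\it Step 3 (leaving the guide is costly).} By \eqref{phifacts} and \eqref{polar},
\[
\int_V\varphi(r,v)\,\dd v\ge c\int_V\bG\one_{F\times V}(r,v)\,\dd v\ge c,\qquad r\in D.
\]
Put $\gamma_j=\inf_{\Gamma_j}\varphi/\kappa$. Since $\varphi\ge c\,\bG\bK_1\varphi$, the last display gives $\gamma_n\ge c$. For $j<n$, we use (G3) for $\Gamma_j$, then (G1) and (G2) for $\Gamma_{j+1}$, to get
\[
\gamma_j\ge c\,a_{j+1}^2\cdot a_{j+1}^6a_{j+2}^4\cdot a_{j+1}\gamma_{j+1}.
\]
We may assume $c\le1$. Since $a_j\le4^{-\nu}$, it follows that, for all large $\nu$ and all $i<n$,
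\[
\gamma_i\ge\prod_{j=i+1}^nc^2a_j^{13}\ge\prod_{j=i+1}^na_j^{14}.
\]
On the other hand $\varphi$ is bounded, so (G2) and \eqref{trap} give, on $\Gamma_i$,
\[
\bR\bK_0\varphi\le C\kappa\,\omega_{15M}(6d_i)\le C\kappa\,\omega_M(d_i)^{15}\le C\kappa\prod_{j=i+1}^na_j^{15}.
\]
Hence, for all large $\nu$,
\begin{equation}\label{leak}
\bR\bK_0\varphi\le C4^{-\nu(n-i)}\varphi\quad\text{on }\Gamma_i,\qquad1\le i<n .
\end{equation}

{\it Step 4 (conclusion).} Fix $t>0$ and let $g=\varphi\one_{F\times V}$. Take $\nu$ so large that \eqref{leak} holds, $\nu-3>\vmax t$ and $6\cdot4^{-\nu}<\inf_F\delta$. Let $x\in\Gamma_1$, which is non-empty by (G1). If $\psi^1$ denotes the semigroup defined from $\sigma$ and $k_1$, Duhamel's formula reads
\[
\psi_t[g]=\psi^1_t[g]+\int_0^t\psi^1_s\big[\bK_0\psi_{t-s}[g]\big]\,\dd s .
\]
Consider a trajectory from $x$ which has positive weight for $k_1$. For $i\le n$, the flight that follows its $(i-1)$-th collision starts in $\Gamma_i$. To make $n-1$ collisions it must cover a distance of at least $\sum_{j<n}\ell_j-2\sum_{j\le n}a_j^2\ge\nu-3$, which takes longer than $t$. So up to time $t$ it makes at most $n-2$ collisions, and by (G2) it does not meet $F$. Thus $\psi_t^1[g](x)=0$. Moreover $\psi_{t-s}[g]\le\e^{\lambda_*(t-s)}\varphi$, and so
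\[
\e^{-\lambda_*t}\psi_t[g](x)\le\sum_{i=1}^{n-1}(\bR\bK_1)^{i-1}\bR\bK_0\varphi(x).
\]
The value $(\bR\bK_1)^{i-1}u(x)$ depends only on the restriction of $u$ to $\Gamma_i$, and $\bR\bK_1\varphi\le\varphi$ by \eqref{phifacts}. By \eqref{leak} the sum is therefore at most $C4^{-\nu}\varphi(x)$. Letting $\nu\to\infty$, we find that $\inf_E\varphi^{-1}\psi_t[g]=0$ for every $t$. Since $g$ is bounded and $\langle\tilde\varphi,g\rangle>0$, (PF) fails.
\end{proof}

\begin{remark}\label{isotropic}
The kernel just constructed depends strongly on the velocities, and this is unavoidable. Suppose that $D$ is convex, (H1) holds, and $c\,u(r)\le k(r,v,v')\le Cu(r)$ for some positive function $u$. Put $\bar\varphi(r)=\int_V\varphi(r,v)\dd v$. By \eqref{phifacts} and \eqref{polar}, $\bar\varphi\ge c\int_Du\bar\varphi>0$ on $D$. Hence $\bK1\le C\bK\varphi$, and \eqref{mild} gives $\psi_1[1]\le C\bG\bK1\le C\varphi$. By time reversal and Lemma \ref{reduce}, (PF$^*$) holds however fast $u$ decays.
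\end{remark}

\section{Proof of Corollary \ref{tests}}

Put $L=\log(1/\omega)$, and let $\ell(s)$ be the supremum of the lengths of the segments in $D\cap\{\delta\le s\}$. We begin with a general upper bound.

\begin{lemma}\label{series}
For any sequence $1/2=\eta_1>\eta_2>\cdots$ tending to zero,
\[
\mathcal L_M\le\sum_{p\ge1}\ell(\eta_p)\Big(1+\frac{ML(\eta_{p+1}/M)}{\log(1/\eta_p)}\Big).
\]
\end{lemma}

\begin{proof}
Given an $M$-trapping polygon, let $I_p$ be the set of $j$ for which $\max_{i\le j}d_i\in(\eta_{p+1},\eta_p]$. For $j\in I_p$ we have $\ell_j\le\ell(\eta_p)$ and $a_j\le\eta_p$. If $I_p$ is not empty, its least element $i$ has $d_i>\eta_{p+1}$. So \eqref{trap} gives $\omega_M(\eta_{p+1})\le\eta_p^{\#I_p-1}$. Take logarithms to bound $\#I_p$, and sum over $p$.
\end{proof}

For lower bounds we use the fact that $\delta$ is at most the distance to any supporting plane of $D$.

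\medskip
(i) For each $\nu\ge1$ choose two distinct points of $D$ at the same distance, at most $2^{-\nu}$, from a supporting plane. Going back and forth between them gives a polygon of length at least $\nu$ with all $d_j\le2^{-\nu}$. Let $\beta_\nu>0$ be the product of all its $a_j$. Choose a profile with $\omega(2^{-\nu})\le\beta_\nu$ for every $\nu$. All these polygons are then $1$-trapping, so $\mathcal L_1=\infty$.

\medskip
(ii) Suppose that $\partial D$ contains a segment $[z^-,z^+]$ and that $\omega(0+)=0$. A supporting plane at the midpoint contains the whole segment. Fix $o\in D$ and put $r_j=(1-\eta_j)z^\pm+\eta_jo$, with alternating signs, where $0<\eta_0=\eta_1\le\dots\le\eta_n\le|z^+-z^-|/4$. Then $\ell_j\ge|z^+-z^-|/2$, and $a_j\ge c\eta_j$ by concavity of $\delta$. The distance to the plane is affine on $D$ and is at most $\eta_j$ at both ends of side $j$, so $d_j\le C\eta_j$. As $\omega(0+)=0$, we can choose $\eta_n,\eta_{n-1},\dots,\eta_1$ in turn so small that $\omega(C\eta_i)\le\prod_{j>i}c\eta_j$ for all $i$. The polygon is then $1$-trapping. Since $n$ is arbitrary, $\mathcal L_1=\infty$.

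Conversely, if $\partial D$ contains no segment, then $\ell(0+)=0$ by compactness. Choose the sequence in Lemma \ref{series} so that $\ell(\eta_p)\le2^{1-p}$. Define $L=1$ on $[\eta_2,1]$ and $L=p$ on $[\eta_{p+1}/p,\eta_p/(p-1))$ for $p\ge2$. Then $\omega=\e^{-L}$ is a profile with $\omega(0+)=0$. For $p\ge M$ we have $L(\eta_{p+1}/M)\le p$, so Lemma \ref{series} gives $\mathcal L_M<\infty$.

\medskip
(iii) Write $L_p=L(2^{-p})$. As $L$ is monotone, \eqref{integral} is equivalent to
\begin{equation}\label{sum}
\sum_{p\ge1}2^{-p/2}L_p/p<\infty .
\end{equation}
By Blaschke's rolling theorem \cite[Section 3.2]{S}, there are $0<R_1\le R_2$ such that, at each boundary point, the internally tangent open ball of radius $R_1$ is contained in $D$ and that of radius $R_2$ contains $D$.

Let $y$ be the midpoint of a segment of length $l$ in $D$. The larger ball at a boundary point nearest to $y$ gives $(R_2-\delta(y))^2\le R_2^2-l^2/4$, so that $\delta(y)\ge l^2/(8R_2)$. Hence $\ell(s)\le C\sqrt s$. Lemma \ref{series} with $\eta_p=2^{-p}$ now shows, after a shift of the index, that \eqref{sum} implies $\mathcal L_M<\infty$ for every $M$. If $\omega$ satisfies \eqref{integral}, so does $\omega(s)\wedge s$. The assertion about primitive kernels therefore follows from the last part of Theorem \ref{degenerate}.

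Now suppose that \eqref{sum} fails. Take coordinates with the origin on $\partial D$ and the third axis along the inner normal. Then $\delta(y)\le y_3$ and $y_1^2\le2R_2y_3$ on $D$. Fix $p_0\ge2$ with $2^{-p_0}\le3R_1/4$. For $p\ge p_0$, the points
\[
z_p^\pm=\big(\pm\tfrac12\sqrt{R_12^{-p}},\,0,\,2^{-p}\big)
\]
are within $(R_1^2-R_12^{-p})^{1/2}$ of the centre of the smaller ball, so $\delta(z_p^\pm)\ge2^{-p-1}$.

Consider a side from $z_{p'}^\mp$ to $z_p^\pm$ with $p'\ge p$. Its length is at least $\frac12\sqrt{R_12^{-p}}$, so $a_j\ge2^{-p-1}\ge4^{-p}$. Its slope is at most $C2^{-p/2}$, so each point $y\in D$ on its line satisfies
\[
y_3\le C2^{-p}+C2^{-p/2}|y_1|\le C2^{-p}+C2^{-p/2}\sqrt{y_3}.
\]
Hence $d_j\le M2^{-p}$, for a constant $M\ge2$ which depends only on $D$.

Let $N_p=\lfloor(L_p-L_{p-1})/p\rfloor$. For $P>p_0$, form the polygon which starts at $z_P^+$ and then has $N_p$ vertices at level $p$, for $p=P,P-1,\dots,p_0$ in this order, with signs alternating throughout. If side $i$ ends at level $p$, then
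\[
\prod_{j>i}a_j\ge\prod_{p'=p_0}^p4^{-p'N_{p'}}\ge4^{-L_p}\ge\omega(2^{-p})^2\ge\omega_M(d_i).
\]
The polygon is therefore $M$-trapping. Letting $P\to\infty$,
\[
\mathcal L_M\ge c\sum_{p\ge p_0}2^{-p/2}N_p\ge c\sum_{p\ge p_0}2^{-p/2}\,\frac{L_p-L_{p-1}}{p}-C .
\]
The last series diverges. Otherwise, writing $L_p$ as a sum of increments and using $\sum_{p\ge p'}2^{-p/2}/p\le C2^{-p'/2}/p'$, we would obtain \eqref{sum}. Hence $\mathcal L_M=\infty$, and $\omega$ is not admissible. \hfill$\square$

\begin{center}
{\bf Glossary of notation}\\[6pt]
\begin{tabular}{lll}
\hline
Notation & Description & Introduced\\
\hline
$\sigma$, $k$ & Total cross-section and collision kernel & \eqref{NTE}\\
$\kappa$, $\delta$, $\Vis(r)$ & Exit time, distance to the boundary, visible set & \S\ref{mildsec}\\
$\psi_t$, $\check\psi_t$ & Expectation semigroup and its time reversal & \eqref{mild}, \eqref{dual}\\
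$\bQ_t$, $\bK$, $\bR_\mu$, $\bG$ & Flight, collision and integrated flight operators & \S\ref{mildsec}\\
$\lambda_*$, $\varphi$, $\tilde\varphi$ & Leading eigentriple & Prop. \ref{triple}\\
$\omega$, $\omega_M$ & Profile and its rescalings & \S\ref{degsec}\\
$\ell_j$, $a_j$, $d_j$ & Data attached to the sides of a polygon & \eqref{sides}\\
$\mathcal L_M$ & Supremum of lengths of $M$-trapping polygons & \S\ref{degsec}\\
\hline
\end{tabular}
\end{center}

\end{document}
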